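\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{{\rm Gr}(1,\PP^3)}
\newcommand{\td}{{\rm trdeg}}

\title{\textbf{Envelopes and Projective Reconstruction\\ for Arbitrary Cameras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study when point correspondences determine a scene up to a projective transformation, if all that is known about the cameras is that they record straight rays. For three smooth cameras with independent rays and no stereo pair, every ambiguity is algebraic, of degree bounded by an absolute constant. Ambiguous cameras also have bounded degree, unless their rays meet a line or a conic, or touch a quadric or a developable. We then prove a reconstruction theorem for algebraic cameras of any order and class, without genericity assumptions. Among arrangements of $n\geq 3$ cameras in which no $n-1$ envelop a common surface, the only non-projective ambiguities are determinantal cubic Cremona transformations. For $n=3$ there are none.
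\end{abstract}

\section{Introduction}

Structure from motion rests on the projective reconstruction theorem: correspondences between uncalibrated pinhole images determine the cameras and the scene up to a projective transformation \cite{HZ}. Many imaging devices have no pinhole \cite{SRT}. Ponce, Sturmfels and Trager \cite{PST} modeled such a device by a {\em congruence}, a two-dimensional family of lines, and they derived the constraints that a given arrangement of congruences imposes on its images. This paper concerns the inverse problem. Do the correspondences determine the arrangement?

We assume no knowledge of the shapes of the cameras, or of the way in which pixels are assigned to rays. The unknowns are therefore functions. A second reconstruction from the same data is a local diffeomorphism of $3$-space that keeps the rays of $n$ congruences straight. We call such a map an {\em ambiguity}. Two views are not enough in general, because projective duality preserves the incidence of two lines. Our subject is the case $n \geq 3$.

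The uniqueness results known to us in the vision literature concern restricted models. Hartley and Schaffalitzky \cite{HS} treat linear projections. Trager et al.~\cite{TSC} show that two general two-slit cameras admit two reconstructions within that model. Non-parametric self-calibration has been studied for central cameras under special motions \cite{RSL}. In geometry, maps that keep some lines straight go back to Kasner \cite{Kas} and \v{C}ech \cite{Cec}. The planar analogue of our question is Gronwall's problem on three-webs \cite{BB}. The closest earlier result is due to Hwang \cite{Hwa}. He proved that a local equivalence between two {\em algebraic} webs of curves is algebraic, provided the webs are pairwise non-integrable and bracket-generating. Our first theorem does not assume that the families of rays are algebraic, and it gives a uniform degree bound. Its proof is inspired by Webster's use of Segre varieties in CR geometry \cite{Web}. The idea of extending a map by following rational curves, which we use for our second theorem, is taken from Hwang and Mok \cite{HM}.

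The paper is organized as follows. Section \ref{sec2} introduces ambiguities and envelopes, and it collects the examples that delimit our results. Section \ref{sec3} treats smooth cameras. We show that every ambiguity of three cameras with independent rays and no stereo pair is algebraic of bounded degree (Theorem \ref{thm:alg}). Moreover, three such views determine the scene as soon as one camera lies outside a finite-dimensional family and outside certain classical line complexes. Section \ref{sec4} treats algebraic cameras. We call an arrangement {\em separated} if no surface is enveloped by $n-1$ of its cameras. Our reconstruction theorem (Theorem \ref{thm:main}) determines all ambiguities between separated arrangements. Section \ref{sec5} gives the consequences for the photographic cameras of \cite{PST}.

Two limitations should be stated. The constant in Theorem \ref{thm:alg} is not explicit, and we do not list the ambiguous arrangements that have common envelopes. The proofs use no machine computation. We assume standard facts on linear systems, as in \cite{Laz}.

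\section{Cameras and Ambiguities}
\label{sec2}

Throughout, $U$ is a connected open set in a real or complex affine chart of $\PP^3$, and {\em smooth} means $C^\infty$ or holomorphic, respectively. A property holds {\em near a general point} if it holds near each point of a dense open subset of $U$. Algebraic varieties are complex, and real analytic objects are complexified without comment.

\subsection{Reconstruction from Correspondences}

A {\em smooth camera} is a foliation of $U$ by pieces of straight lines, its {\em rays}. An {\em arrangement} is a tuple $C=(C_1,\ldots,C_n)$ of cameras whose direction fields $v_1,\ldots,v_n$ are pairwise non-parallel at every point. Image coordinates for $C_i$ are given by any submersion $\pi_i$ to a plane that is constant along rays. The map $\pi=(\pi_1,\ldots,\pi_n)$ is an immersion, and its image is the threefold of {\em correspondences}.

An {\em ambiguity} of $C$ is a local diffeomorphism $\phi:U\to\PP^3$ that takes each ray of each camera into a line. It is {\em trivial} if it is projective. If $C'$ has the same correspondences as $C$, then locally $\phi=(\pi')^{-1}\circ\pi$ is an ambiguity that takes $C$ to $C'$. Conversely, every ambiguity locally produces such a $C'$. The infinitesimal version is a {\em flex}, a vector field $W$ such that $d^2W(v_i,v_i)$ is parallel to $v_i$ for all $i$. A flex moves each ray to first order as a line, so it assigns to that ray a tangent vector of $\Gr$.

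The following count of {\em characteristic directions} is classical; compare \cite{Cec,Kas}. For a local diffeomorphism $\phi$ and a point $x$, the formula
$$ s_x(v)\,\,=\,\,d\phi^{-1}\bigl(d^2\phi(v,v)\bigr) \ \bmod v $$
defines a section of $T_{\PP^2}(1)$ on the plane of directions at $x$. A line is mapped into a line if and only if its direction is a zero of $s_x$ at each of its points. In particular, $\phi$ is projective if and only if all $s_x$ vanish.

\begin{lemma}\label{lem:seven}
If $s_x\neq 0$ then it vanishes at no more than seven points, or on a line and at most three further points, or on a divisor of degree two and at most one further point.
\end{lemma}

\begin{proof}
Divide $s_x$ by the equation of its divisorial zeros. The bundles $T(1),T,T(-1)$ on $\PP^2$ have second Chern numbers $7,3,1$, and $T(-2)$ has no sections.
\end{proof}

Two cameras form a {\em stereo pair} if the plane field spanned by $v_i,v_j$ is integrable. Its leaves are then doubly ruled, so they lie in planes or quadrics. These are the epipolar surfaces of \cite{SK}. We call three cameras a {\em twisted triple} if the four determinants
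\begin{equation}\label{eq:twisted}
\det(v_1,v_2,v_3)\quad\hbox{and}\quad \det\bigl(v_i,v_j,[v_i,v_j]\bigr),\quad 1\le i<j\le 3,
\end{equation}
do not vanish on $U$. Thus the rays are independent, and there is no stereo pair.

\subsection{Envelopes}

A camera is {\em algebraic} if its rays lie on an irreducible surface in $\Gr$. We denote this congruence by the same letter, and we call all of its lines rays. Its order, the number of rays through a general point, is positive. It is {\em non-central} if it is not a pinhole camera.

An irreducible surface $D\subset\PP^3$ is an {\em envelope} of an algebraic camera if, at a general point of $D$, some ray through that point is tangent to $D$. The ray may lie in $D$. An arrangement of $n\geq 3$ algebraic cameras is {\em separated} if no surface is an envelope of $n-1$ of them. Equivalently, every surface fails to be an envelope for at least two cameras.

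\begin{lemma}\label{lem:transversal}
Suppose that $D$ is not an envelope of a camera of order $\alpha$. Near each point of a Zariski dense open subset of $D$, the rays form $\alpha$ holomorphic foliations transversal to $D$.
\end{lemma}

\begin{proof}
Let $P$ be the universal line over a desingularization of the congruence, with its map ${\rm ev}:P\to\PP^3$ of degree $\alpha$. A point over a general $z\in D$ is a general point of a surface in $P$ that dominates $D$. There the image of $d\,{\rm ev}$ contains both $T_zD$ and the direction of the ray. The ray is not tangent to $D$, so ${\rm ev}$ is \'etale over $z$.
\end{proof}

An envelope is either swept out by a curve of rays, or it is tangent to all rays. Envelopes of the second kind are caustics. They lie in the branch locus of ${\rm ev}$, so they are finite in number, and none is a plane. The next result shows that separation is a mild condition.

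\begin{proposition}\label{prop:general}
Move $n$ arbitrary algebraic cameras by independent general projective transformations. Then no two non-central cameras have a common envelope. The arrangement is separated if $n\geq5$, or if $n=4$ and at most two cameras are pinholes, or if $n=3$ and none is.
\end{proposition}

\begin{proof}
We use Kleiman's transversality theorem. A caustic of one camera contains at most a curve of lines, so it contains no ray of another camera. Nor is it a caustic of another camera. Two cameras share only finitely many rays. Hence a common envelope is doubly ruled, so it is a plane or a smooth quadric.

A ruling of a smooth quadric is a conic whose plane is not contained in $\Gr$. A congruence contains at most a three-dimensional family of these conics. Otherwise infinitely many would pass through three general points, and the congruence would be their plane. Smooth quadrics form a homogeneous space of dimension $9>3+3$, so no two cameras share one.

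The planes that contain a curve of rays have codimension one for a pinhole camera. For any other camera they have codimension at least two. Indeed, a two-dimensional family of such planes includes all planes through a general ray. Then any two rays meet, so all rays are concurrent. In each listed case the codimensions add up to more than three.
\end{proof}

\subsection{Ambiguous Arrangements}

\begin{example}[Conformal maps]\label{ex:conformal}
Inversion with respect to $x_1^2+x_2^2-x_3^2$ takes null lines to null lines. It is an ambiguity for any number of cameras whose rays meet the corresponding conic at infinity. These cameras need not be algebraic. \hfill$\diamondsuit$
\end{example}

\begin{example}[Cubic threefolds]\label{ex:cubic}
A smooth cubic in $\PP^4$ contains six lines through a general point. Projecting to $\PP^3$ gives six local cameras, and changing the center of projection gives a nontrivial ambiguity. Any three of the cameras are twisted near a general point, since the six directions lie on a smooth conic and the cubic contains no plane or quadric surface. All six envelop the branch surface of the projection. \hfill$\diamondsuit$
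\end{example}

\begin{example}[Power maps]\label{ex:power}
Consider the four pinhole cameras at the coordinate points and the three two-slit cameras on opposite coordinate lines, as in \cite[\S 5.1]{PST}. One moves along a ray by scaling some of the homogeneous coordinates by a common factor. Hence $x\mapsto(x_0^\lambda:x_1^\lambda:x_2^\lambda:x_3^\lambda)$ is an ambiguity for every $\lambda\neq0$. A coordinate plane is an envelope of six of the seven cameras. No surface is an envelope of all seven, since it would be a cone with four independent vertices. \hfill$\diamondsuit$
\end{example}

\begin{example}[Six pinholes]\label{ex:kummer}
The quadrics through six general points define a dominant map $\PP^3\dashrightarrow\PP^3$ that takes the lines through each point to lines. So six general pinhole cameras are ambiguous, although they are separated. The second reconstruction is not separated. It consists of the six congruences of bitangents to a Kummer surface. \hfill$\diamondsuit$
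\end{example}

\begin{example}[Four slits]\label{ex:four}
We rewrite the two-fold ambiguity of \cite{HS,TSC}. Give $(\CC^2)^4$ the sum of the four determinant forms $\omega_k$. Let $V$ be a general subspace of dimension four, with orthogonal complement $V'$. The four projections to $\CC^2$ define general lines $\ell_k\subset\PP(V)$ and $\ell'_k\subset\PP(V')$. For general $x=(x_1,\ldots,x_4)\in V$, the four planes $x\vee\ell_k$ satisfy one linear relation $\sum\lambda_k\omega_k(x_k,\cdot)=0$. It gives a point $\phi(x)=(\lambda_1x_1,\ldots,\lambda_4x_4)$ of $\PP(V')$.

The map $\phi$ is birational, by symmetry. It is not linear, since constant $\lambda_k$ would give a linear relation among the Pl\"ucker vectors of four general lines. It takes planes through $\ell_k$ to planes through $\ell_k'$, so it is an ambiguity for each two-slit camera $C_{jk}$ with slits $\ell_j,\ell_k$. Any three of $C_{12},C_{23},C_{34},C_{41}$ include two that have no slit in common. By Proposition \ref{prop:general}, these four cameras are separated, and so are their images. \hfill$\diamondsuit$
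\end{example}

\section{Smooth Cameras}
\label{sec3}

We say that a map is {\em algebraic of degree at most $N$} if its graph lies on a threefold of degree at most $N$ in $\PP^3\times\PP^3$. The following is our first main result.

\begin{theorem}\label{thm:alg}
There is an absolute constant $N$ such that the following holds near a general point, for every ambiguity $\phi$ of a twisted triple of smooth cameras. The map $\phi$ is algebraic of degree at most $N$. If it is not projective, then each camera has one of these properties:
\begin{enumerate}
\item Its rays lie on an algebraic congruence of degree at most $N$.
\item Its rays meet a fixed line or a fixed conic.
\item Its rays are tangent to a fixed quadric or a fixed developable surface.
\end{enumerate}
\end{theorem}

Nothing is assumed about the second reconstruction. Examples \ref{ex:conformal} and \ref{ex:cubic} show that both algebraic and transcendental cameras occur. Example \ref{ex:power} shows that the theorem fails if stereo pairs are allowed.

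The key step is that functions on two different images satisfy no unexpected algebraic relations. We write $\CC(x)$ for the field of rational functions in the world coordinates.

\begin{lemma}\label{lem:indep}
Let $C_1,C_2$ be holomorphic cameras that are not a stereo pair. Let $\alpha$ and $\beta$ be finite tuples of holomorphic functions that are constant along the rays of $C_1$ and $C_2$, respectively. Then the fields $\CC(x,\alpha)$ and $\CC(x,\beta)$ are algebraically independent over $\CC(x)$.
\end{lemma}

\begin{proof}
We may shrink $U$ and enlarge the tuples. So assume that the rays of $C_1$ are the fibers of a map $u:U\to A$ to a bidisc, and that $\alpha$ and $\beta$ include Pl\"ucker vectors $p$ and $q$ of the rays. Let $\beta$ take values in $\CC^r$, with coordinates $z$. On $A\times\CC^r$ define
$$F(u,z)\,=\,p(u)\wedge q(z),$$
where $q(z)$ denotes the six coordinates that correspond to $q$. The function $F$ is linear in $z$, and it vanishes on the threefold $M=\{(u(x),\beta(x))\}$. Differentiating $p$, which is proportional to $x\wedge v_1$, shows that $d_uF$ is a nonzero multiple of $\det(\,\cdot\,,v_1,v_2)$ on $M$. Its kernel is therefore spanned by $du(v_2)$. This has two consequences. First, the vector field
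$$\delta\,=\,F_{u_2}\partial_{u_1}-F_{u_1}\partial_{u_2}$$
is tangent to $M$. Second, the kernel of $d_uF$ varies along a general ray of $C_1$, because the cameras are not a stereo pair.

Let $K$ be the fraction field of $\mathcal O(A)$, and set $e=\td(\beta/K)\geq1$. We claim that
\begin{equation}\label{eq:claim}
\td(\beta/\CC)\,\le\, e+1.
\end{equation}
Let $I\subset\mathcal O(A)[z]$ be the prime ideal of $M$. Choose $P_1,\ldots,P_{r-e}\in I$ that generate its localization at $I$. Near a general point $(a_0,z_0)$ of $M$, they define a manifold $\mathcal V$ of dimension $e+2$ that submerges to $A$. Each local fiber $V_a$ is open in an irreducible $e$-dimensional variety of degree at most $b=\prod\deg_z P_j$.

The finitely many polynomials $F$ and $\delta P_j$ lie in $I$, so they vanish on $\mathcal V$. Hence $\delta$ is tangent to $\mathcal V$, and it spans the kernel of the differential of $\mathcal V\to\CC^r$. The image of this map is locally a connected manifold $Z$ of dimension $e+1$. The hypersurface $\{F=0\}$ in $A\times Z$ is smooth, contains $\mathcal V$, and has the same dimension. After shrinking, we may thus assume that
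$$V_a\,=\,\{z\in Z\,:\,F(a,z)=0\}\qquad\hbox{for all } a\in A,$$
and that these fibers are connected.

We now bound the Hilbert function of $Z$. Fix $k\geq1$ and set $m=bk+1$. Pick $z_1,\ldots,z_m\in V_{a_0}$ such that the curves $F(\,\cdot\,,z_j)=0$ in $A$ have distinct tangents at $a_0$. Pick a point $a_j$ that lies on the $j$-th curve and on no other. On $V_{a_0}$, the function $F(a_j,\cdot\,)$ vanishes at $z_j$ but not at the other $z_l$. By Hurwitz' theorem it still has zeros near $z_j$ on $V_a$, for all $a$ near $a_0$. These zeros lie in $V_{a_j}$, and the other functions $F(a_l,\cdot\,)$ do not vanish there.

A polynomial of degree at most $k$ that vanishes on $V_{a_1},\ldots,V_{a_m}$ therefore vanishes on $m$ distinct prime divisors of the Zariski closure of $V_a$. By B\'ezout's theorem it vanishes on $V_a$ for all $a$ near $a_0$, and hence on $Z$. Each $V_{a_j}$ imposes at most $b\binom{k+e}{e}$ conditions on such polynomials. So $Z$ imposes $O(k^{e+1})$ conditions, and its Zariski closure has dimension at most $e+1$. Since $Z$ contains the values of $\beta$ on an open set, this proves (\ref{eq:claim}).

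The point $x$ lies on both rays, so it has transcendence degree at most one over $\CC(\alpha)$ and over $\CC(\beta)$. As $\CC(\alpha)\subset K$, we obtain
$$\td\bigl(\beta/\CC(x)\bigr)\,\le\,(e+1)+1-3\,=\,e-1\,\le\,\td\bigl(\beta/\CC(x,\alpha)\bigr).$$
This is the asserted independence.
\end{proof}

Let $\mathcal M$ be the field of meromorphic functions on $U$. For $f\in\mathcal M^3$, let $T(f)\subset\mathcal M^3$ be the space of all vectors $\partial f$, where $\partial$ runs over the derivations of $\mathcal M$ that vanish on $\CC(x)$. Then $f$ is algebraic if and only if $T(f)=0$.

\begin{lemma}\label{lem:split}
Let $C_1,C_2$ be as in Lemma \ref{lem:indep}. For a holomorphic ambiguity $\phi$, the space $T(\phi)$ is spanned by a subset of $\{d\phi(v_1),d\phi(v_2)\}$. For a holomorphic flex $W$, the space $T(W)$ is spanned by a subset of $\{v_1,v_2\}$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be Pl\"ucker vectors of the images of the two rays under $\phi$. By Lemma \ref{lem:indep}, transcendence bases of $\CC(x,\alpha)$ and $\CC(x,\beta)$ over $\CC(x)$ are jointly independent. Hence every derivation over $\CC(x)$ is a sum $\partial_1+\partial_2$ of two such derivations with $\partial_1\alpha=0$ and $\partial_2\beta=0$. Apply $\partial_i$ to the linear equations which say that $\phi(x)$ lies on the $i$-th image line. We find that $\partial_i\phi$ is parallel to $d\phi(v_i)$.

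For a flex, normalize $v_i=(a,b,1)$. The functions $W_1-aW_3$ and $W_2-bW_3$ are affine in $x_3$ along each ray. Take their coefficients, together with $a$ and $b$, as the tuple for $C_i$, and argue in the same way.
\end{proof}

To obtain a uniform bound, and to pass to $C^\infty$ maps, we use two results from differential algebra. By the Ritt--Raudenbush theorem \cite{Kol}, a radical ideal of differential polynomials in characteristic zero is a finite intersection of prime differential ideals. By Seidenberg's embedding theorem \cite[Theorem 1]{PPR}, a finitely generated differential extension of a countably generated differential field of meromorphic functions embeds, over that field, into the meromorphic functions on a smaller domain.

\begin{lemma}\label{lem:transfer}
Consider finitely many polynomial differential equations and one inequation $R\neq0$, with coefficients in $\CC[x]$, for functions $f_1,\ldots,f_r$. Suppose that $f_1$ is algebraic in every local holomorphic solution. Then there is an integer $N$ such that, in every smooth solution, $(x,f_1)$ satisfies a nonzero polynomial equation of degree at most $N$ near a general point.
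\end{lemma}

\begin{proof}
Let $k\subset\CC$ be a finitely generated field that contains the coefficients. Decompose the radical differential ideal of the equations over $k(x)$, and consider the prime components that do not contain $R$. By Seidenberg's theorem, each is the full ideal of differential relations of some local holomorphic solution. Choose $N$ large enough for these finitely many solutions.

Let ${\bf m}$ be the vector of all monomials in $(x,f_1)$ of degree at most $N$. Every determinant whose columns are partial derivatives of ${\bf m}$, of any orders, lies in each of these primes. Its product with $R$ lies in the radical ideal, so it vanishes on every smooth solution. Near a general point, the derivatives of ${\bf m}$ then span a proper subbundle of the trivial bundle. This subbundle is closed under differentiation, so it is constant. This gives the equation.
\end{proof}

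It remains to understand the line complexes that can stay straight. The tangent space of $\Gr$ at a line is a space of $2\times2$-matrices. Cayley's theorem \cite[\S4.3]{GKZ} states that an irreducible complex whose conormal vectors have rank one consists of the lines that meet a curve or of the lines that are tangent to a surface.

\begin{lemma}\label{lem:complex}
Suppose that a non-projective local biholomorphism $\phi$ takes the lines in an open piece $Z$ of an irreducible algebraic complex into lines. Then the complex consists of the lines that meet a line or a conic, or of those that are tangent to a quadric or a developable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:seven}, the directions of the lines of $Z$ through a general point lie on a curve of degree at most two. Suppose that the conormal vector at a general $L\in Z$ has rank two. Let $t$ be an affine parameter on $L$. In suitable bases, a tangent vector to $Z$ displaces the point $t$ in the normal direction by the matrix
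$$J(t)\,=\,\begin{pmatrix}t&-1&0\\0&t&-1\end{pmatrix},\qquad \ker J(t)\,=\,\CC\cdot(1,t,t^2).$$
For the image line, with parameter $\tau$, the corresponding matrix $J'(\tau)$ is affine in $\tau$. We have $J'(\tau(t))=\nu(t)J(t)$, where $\nu$ is the map induced by $d\phi$ on normal spaces. The maximal minors of $J'$ have degree at most two, and they parametrize the conic $(1:t:t^2)$. So $\tau$ is a fractional linear function of $t$.

After composing with a projective map, $\phi$ is the identity on $L$. The rows of $J'$ are now linear syzygies of $(1,t,t^2)$, so $\nu$ is constant. If $v$ is the direction of $L$, this says that $d^2\phi(v,v)=0$ and that $d^2\phi(v,w)$ is parallel to $v$ for all $w$. Thus $s_x$ vanishes to second order at $v$. Since $L$ was general, Lemma \ref{lem:seven} shows that the nearby lines of $Z$ through $x$ lie in a plane $E_x$. The map $\phi$ takes $E_x$ into a plane.

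Along $L$, the plane $E_x$ has normal direction $(1,t)$, so it rotates about $L$. The same holds for the nearby lines of $Z$ through $x$. Hence the image of the differential of $x\mapsto E_x$ contains the tangent space to the net of planes through $x$. Differentiating the incidence $x\in E_x$ shows that a vector transversal to $E_x$ is mapped outside that tangent space. So the planes $E_x$ fill an open set. Their pairwise intersections give an open set of lines that stay straight, and $\phi$ is projective. This is a contradiction.

Cayley's theorem now applies. A curve whose cone from a general point has degree at most two is a line or a conic. For a surface that is not developable, the tangent cone from a general point is dual to a general plane section of the dual surface. If that cone has degree at most two, then the dual surface is a smooth quadric, and so is the surface itself.
\end{proof}

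\begin{proof}[Proof of Theorem \ref{thm:alg}]
In the holomorphic case, Lemma \ref{lem:split} puts $T(\phi)$ in each of the three planes spanned by two of the vectors $d\phi(v_i)$. These planes meet in $0$, so $\phi$ is algebraic. We now apply Lemma \ref{lem:transfer} to each coordinate of $\phi$ in the system
$$v_i\times\partial_{v_i}v_i\,=\,0,\qquad d\phi(v_i)\times d^2\phi(v_i,v_i)\,=\,0\qquad(i=1,2,3).$$
The unknowns are $\phi,v_1,v_2,v_3$, and $R$ is the product of $\det d\phi$ and the determinants (\ref{eq:twisted}). This proves the first assertion. In particular, $\phi$ is analytic near a general point.

The image of a line under $\phi$ lies on a curve whose degree is at most an absolute constant $b$. By B\'ezout's theorem, the image is straight if and only if $\partial_v\phi\times\partial_v^k\phi=0$ at one point for all $k\le b$. So the lines that stay straight are locally cut out by boundedly many algebraic functions of bounded degree. Each local component of this set is open in a variety of bounded degree. Near a general point, a camera lies in one component. If that component has dimension two then we obtain case 1, after increasing $N$. If it has dimension three then Lemma \ref{lem:complex} gives case 2 or case 3. If it has dimension four then $\phi$ is projective.
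\end{proof}

\section{Algebraic Cameras}
\label{sec4}

Theorem \ref{thm:alg} leaves open the cameras of small degree, which include most practical devices. We now turn to algebraic cameras, of any order and class. Stereo pairs are allowed.

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be separated arrangements of $n\geq3$ algebraic cameras, and let $\phi$ be an ambiguity that takes $C$ to $C'$. If $n=3$ then $\phi$ is projective. If $n\geq4$ then, near a general point, $\phi$ is either projective or a Cremona transformation of bidegree $(3,3)$ given by the maximal minors of a $3\times4$-matrix of linear forms. In the latter case, a general ray of each camera meets the base scheme of $\phi$ in length two.
\end{theorem}

Conversely, a cubic Cremona transformation is an ambiguity for any cameras whose rays meet its base scheme in length two. For a general $3\times 4$-matrix that scheme is a sextic curve of genus three, with seven secants through a general point. Example \ref{ex:four} shows that the exceptional case occurs for separated arrangements. By Example \ref{ex:power}, the number $n-1$ in the definition of separation cannot be replaced by $n$. By Example \ref{ex:kummer}, the hypothesis on $C'$ cannot be dropped in general.

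The proof has two parts. We first show that $\phi$ is birational, and then we bound its degree.

\subsection{Continuation along Rays}

\begin{lemma}\label{lem:extend}
Let $C$ be separated, and let $\Delta\subset\PP^3$ be a possibly reducible surface. An ambiguity of $C$ that continues as a local biholomorphism along all paths in $\PP^3\backslash\Delta$ is rational. A flex that continues holomorphically along all these paths is a projective vector field.
\end{lemma}

\begin{proof}
Enlarge $\Delta$ so that the direction fields also continue along all paths. The fundamental group of $\PP^3\backslash\Delta$ is generated by loops that approach a general point $z$ of a component $D$ of $\Delta$, circle $D$, and return the same way. Continue $\phi$ and the cameras along such an approach. There are two cameras $C_j,C_k$ for which $D$ is not an envelope. By Lemma \ref{lem:transversal}, their branches extend to two distinct foliations near $z$, both transversal to $D$.

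Choose coordinates $(u,t)$ near $z$ in which $D=\{t=0\}$ and the rays of $C_j$ are the fibers of $u$. On the universal cover of the complement of $D$, the image line of the ray is a holomorphic function that does not depend on $t$. It is therefore a single-valued function of $u$, and it extends across $D$. The same holds for $C_k$. The point $\phi(x)$ is the intersection of the two image lines, so $\phi$ is single-valued and meromorphic near $z$. Hence the monodromy is trivial, and $\phi$ is meromorphic outside a set of codimension two. By Levi's extension theorem it is meromorphic on $\PP^3$, so it is rational.

For a flex $W$, apply the same argument to the tangent vector of $\Gr$ that $W$ assigns to a ray. It shows that $W\bmod v_j$ and $W\bmod v_k$ extend holomorphically across $D$. The two directions differ at a general point of $D$, for otherwise the two foliations would have the same leaves. So $W$ extends. By Hartogs' theorem it is a global vector field on $\PP^3$.
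\end{proof}

\begin{proposition}\label{prop:birational}
A holomorphic ambiguity between two separated arrangements is birational.
\end{proposition}

\begin{proof}
By symmetry it suffices to verify the hypothesis of Lemma \ref{lem:extend} for $\phi$. We write $y=\phi(x)$, and we choose algebraic direction fields $v_i(x)$ and $v'_i(y)$. There are two cases.

\smallskip

{\em Case 1: Among any four rays through a general point, three are coplanar.} We claim that some three cameras contain no stereo pair. For $n=3$ this holds because an epipolar surface is a common envelope. For $n\geq4$, some $n-1$ of the rays lie in one plane. This plane field is not integrable, since its leaves would be envelopes of $n-1$ cameras. This proves the claim.

We next show that $\phi$ is algebraic; this also follows from \cite{Hwa}. Apply Lemma \ref{lem:split} to the three pairs. The space $T(\phi)$ cannot have dimension one, because no camera belongs to all three pairs. If it has dimension two, then there are derivations with $\partial_1y=v'_1(y)$ and $\partial_2y=v_2'(y)$ for one of the pairs. These derivations obey the chain rule on algebraic functions of $y$. So $[v'_1,v'_2]=[\partial_1,\partial_2]\,y$ lies in $T(\phi)$, and the pair is a stereo pair. Hence $T(\phi)=0$. An algebraic map continues along all paths outside a surface, so this case is complete.

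\smallskip

{\em Case 2: Any three of $v_1,\ldots,v_4$ are independent.} These four directions determine $d\phi$ up to a scalar. Thus $d\phi=\lambda\, G(x,y)$, where $G$ is an invertible matrix of algebraic functions. The symmetry of $d^2\phi$ expresses $(\partial_{x_j}\lambda)G_k-(\partial_{x_k}\lambda)G_j$ algebraically in $x,y,\lambda$. The columns $G_j$ are independent, so this determines $d\lambda$. We obtain a system
\begin{equation}\label{eq:frobenius}
\partial_{x_j}(y,\lambda)\,=\,\Phi_j(x,y,\lambda),\qquad j=1,2,3,
\end{equation}
with algebraic right hand sides.

The linearized computation applies to a vector field $W$ whose flow preserves the foliations of $C'$. It gives $dW=\mu\,{\rm Id}+\Lambda(y)W$, where $\Lambda$ is algebraic, and it expresses $d\mu$ linearly in $(W,\mu)$ with algebraic coefficients. A solution of this linear system continues along all paths outside a surface. Since $W$ is a flex of $C'$, Lemma \ref{lem:extend} shows that it is projective.

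Let $Z\subset\CC^7$ be the Zariski closure of the graph of $(\phi,\lambda)$. We work near a general point of that graph. An algebraic function that vanishes on the graph vanishes on $Z$. Hence the three vector fields defined by (\ref{eq:frobenius}) are tangent to $Z$ and commute there. For the same reason, $G(x,y)v_i(x)$ is parallel to $v'_i(y)$ on $Z$ for all $i\le n$. By Frobenius' theorem, $Z$ is locally foliated by the graphs of solutions $(\phi_s,\lambda_s)$, and every $\phi_s$ takes $C$ to $C'$. The derivatives of $\phi_s$ in the parameters $s$ are vector fields $W$ as above. So $\phi_s=g_s\circ\phi$ with $g_s$ projective.

Lift $\phi$ to a map $Y:U\to\CC^4$ with $\det(Y,Y_{x_1},Y_{x_2},Y_{x_3})=1$, and write
\begin{equation}\label{eq:schwarz}
Y_{x_jx_k}\,=\,P_{jk}Y+\sum_lS^l_{jk}Y_{x_l}.
\end{equation}
The coefficients are rational in the derivatives of $\phi$, so they define algebraic functions on $Z$. They do not change when $\phi$ is replaced by $g_s\circ\phi$. Hence they are algebraic functions of $x$ alone. The linear system (\ref{eq:schwarz}) continues $Y$ along all paths outside a surface, and the determinant remains $1$. This is the hypothesis of Lemma \ref{lem:extend}.
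\end{proof}

Before going on, we record what these arguments give when nothing is assumed about the second reconstruction.

\begin{corollary}\label{cor:onesided}
Let $C$ be a separated arrangement that contains a twisted triple. Every holomorphic flex of $C$ is projective, and every ambiguity is rational of bounded degree near a general point. Suppose moreover that, among all complex rays of the $n$ congruences through a general point, there are eight with no five in a plane and no seven on a quadric cone. Then every ambiguity is trivial.
\end{corollary}

\begin{proof}
Flexes and ambiguities are algebraic, by Lemma \ref{lem:split} and Theorem \ref{thm:alg}. So Lemma \ref{lem:extend} applies. A rational ambiguity keeps the general ray of each irreducible congruence straight, on every branch. The last assertion now follows from Lemma \ref{lem:seven}.
\end{proof}

\subsection{Bounding the Degree}

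Let $\phi:\PP^3\dashrightarrow\PP^3$ be a dominant map, given by coprime forms of degree $d$. Let $X$ be the normalization of its graph, and let $\hat X\to X$ be a desingularization. We write $H$ and $H'$ for the pullbacks of planes in the source and the target, and we set $e=H\cdot H'^2$. A general intersection $\gamma=H\cap H'$ in $\hat X$ is a smooth irreducible curve. We denote its genus by $g$. If $\phi$ is birational, then $\phi^{-1}$ has degree $e$ and the same $g$.

\begin{theorem}\label{thm:degree}
Let $\phi$ be a nontrivial rational ambiguity of a separated arrangement that maps a general ray of each camera birationally to a line. Then $\phi$ contracts no surface to a point, and one of the following holds:
\begin{enumerate}
\item $d=3$ and $g=1$.
\item $d=2$, $g=0$ and $e\in\{3,4\}$. The base locus contains at most one curve, which is a line.
\end{enumerate}
\end{theorem}

\begin{proof}
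The hypothesis says that a general ray meets the base scheme in length $d-1$. By Lemma \ref{lem:transversal}, any surface $D$ is crossed at a general point by two distinct foliations of rays. If $D$ were contracted to a point $o$, then both rays through a nearby point $x$ would be mapped into the line $o\vee\phi(x)$. This is impossible where $d\phi$ is invertible.

Let $\Pi$ be a general plane in the source, with preimages $F\subset X$ and $\hat F\subset\hat X$. The surface $F$ is normal, and $\hat F$ is smooth and rational.

\smallskip

{\em Suppose that $g\geq1$.} We have $H^1(K_{\hat X}+H')=0$ by Kawamata--Viehweg vanishing, and $H^1(K_{\hat F})=0$. Therefore both restriction maps
$$H^0(K_{\hat X}+H+H')\,\to\,H^0(K_{\hat F}+H')\,\to\,H^0(K_\gamma)$$
are surjective. So there is an effective divisor $E\sim K_{\hat X}+H+H'$. Its image in the source is a surface of degree $d-3$.

Let $\ell$ be the strict transform of a general ray of any camera. Then $H\cdot\ell=H'\cdot\ell=1$. Also $K_{\hat X}\cdot\ell\le-2$, because $\ell$ is a general member of a covering family of rational curves. Thus $E\cdot\ell\le0$. Since $\ell\not\subset E$, the curve $\ell$ is disjoint from $E$. But any surface in the source is met at a general point by a general ray of some camera. Hence $d=3$. The curve $\gamma$ is birational to a plane cubic, so $g=1$.

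\smallskip

{\em Suppose that $g=0$.} No surface is contracted to a point, so the fibers of the map from $X$ to the target have dimension at most one. The curves in these fibers form finitely many families of dimension at most one. Their images in the source are curves, and each lies in at most a pencil of planes. The general plane $\Pi$ contains none of them. Hence $H'$ is ample on $F$.

Restricting to $\gamma\simeq\PP^1$ gives $h^0(F,H')=e+2$. So $|H'|$ maps $F$ finitely and birationally onto a surface of minimal degree $e$ in $\PP^{e+1}$. By del Pezzo's theorem, that surface is a plane, a Veronese surface, or a rational normal scroll, possibly a cone. It is normal, so it is isomorphic to $F$. Since $F$ has a birational morphism to $\Pi$, it is either $\Pi$ itself or the blow-up of $\Pi$ at one point.

In the first case there is no base curve and $\gamma$ is a smooth plane curve of degree $d$. This gives $d=2$ and $e=4$. In the second case the only base curve is a line $\Gamma$. The genus formula shows that it has multiplicity $d-1$. For $d=2$ this gives $e=3$.

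It remains to exclude $d\geq3$ in the second case. If a general ray of some camera misses $\Gamma$, then that camera is a pinhole at an isolated base point $o$ of multiplicity $d-1\geq2$. A plane curve of degree $d$ cannot contain $(d-1)\Gamma$ and be singular at $o$. So all four forms vanish on the plane $o\vee\Gamma$, which contradicts their coprimality. Hence all rays of all cameras meet $\Gamma$. A general plane through $\Gamma$ is then an envelope of every camera, a contradiction.
\end{proof}

We need one more classical fact \cite[Theorem 1.1]{EH}. Consider a $3\times4$-matrix of linear forms that has rank at most two. After constant row and column operations, either some $b+1$ rows are supported on $b$ columns, where $b\in\{0,1,2\}$, or the matrix consists of a skew-symmetric $3\times3$-block and a zero column.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\phi$ is holomorphic and not projective. It is birational by Proposition \ref{prop:birational}, so Theorem \ref{thm:degree} applies to both $\phi$ and $\phi^{-1}$. If $g=0$, then the degree $e$ of $\phi^{-1}$ would be both equal to $2$ and at least $3$. Hence $g=1$ and $d=e=3$. In particular, general rays meet the base scheme in length two. Restricting to $\hat F$ and then to $\gamma$ gives
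$$h^0(\hat X,H+H')\,\le\,h^0(\hat X,H')+h^0(\hat F,H)+h^0(\gamma,H+H')\,=\,4+3+6\,=\,13.$$
So the sixteen products $x_jy_k$ satisfy three independent linear relations on the graph. We write them as $B(x)\,y=0$, where $B$ is a $3\times4$-matrix of linear forms.

Suppose that $B$ has rank at most two. No nonzero relation involves fewer than two of the $y_k$. There is at most one relation $l_0(x)y_0=l_1(x)y_1$ up to scale, because $y_0/y_1$ is not constant. So we are in the skew-symmetric case. Then $\phi=(ql_0:ql_1:ql_2:f)$ in suitable coordinates, with linear forms $l_j$ and a quadric $q$. This map contracts the surface $q=0$ to a point, contrary to Theorem \ref{thm:degree}. Hence $B$ has rank three, and $\phi$ is given by its maximal minors.

Now let $n=3$. The Jacobian of $\phi$ has degree $8$. Any component $D$ of it is contracted, and its image is a curve $\Gamma$. Two cameras $C_j,C_k$ cross $D$. Hence all rays of $C'_j$ and $C'_k$ meet $\Gamma$, and each of them has a curve of rays through every point of $\Gamma$. If $\Gamma$ is a line, then a general plane through it is a common envelope. Otherwise we use that two curves in the plane of lines through a point must meet. So a common ray passes through each point of $\Gamma$. There are infinitely many such rays, and they sweep out a common envelope. In both cases $C'$ is not separated. So $\phi$ is projective when $n=3$.

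Finally, let $\phi$ be $C^\infty$. The condition that $\phi$ takes distinct branches of the fixed congruences $C_i$ to branches of the $C'_i$ is locally a system as in Lemma \ref{lem:transfer}. We have shown that its holomorphic solutions are rational. So $\phi$ is analytic near a general point, and the above applies there. For $n=3$ the sections $s_x$ vanish on a dense set, so they vanish on all of $U$.
\end{proof}

\section{Photographic Cameras}
\label{sec5}

In \cite[\S7]{PST}, a {\em photographic camera} is a rational map from $\PP^3$ to $\PP^2$ or $\PP^1\times\PP^1$ whose general fiber is a line. Its congruence has order one. The {\em multi-view variety} of an arrangement is the closure of the image of the joint map $M=(M_1,\ldots,M_n)$. The map $M$ is birational onto its image, since two distinct rays meet in at most one point. Two arrangements with the same multi-view variety are therefore related by a birational ambiguity $\phi$, with $M=M'\circ\phi$. In this model we need no hypothesis on the second arrangement, and the classes of its cameras may be unknown.

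\begin{theorem}\label{thm:photo}
Suppose that two arrangements of photographic cameras have the same multi-view variety, and that the first is separated. Then $\phi$ has degree at most three. If the first arrangement contains three non-central cameras with pairwise disjoint focal loci, then $\phi$ is projective.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:degree}. Suppose that $d\geq2$. A general ray of a non-central camera meets the base scheme in length $d-1$, and it does so at general points of base curves that lie in the focal locus of that camera. For $d=2$ there is at most one base curve, so the three focal loci cannot be disjoint.

Let $d=3$. The base scheme meets a general plane $\Pi$ in a divisor of degree $9-e$ on the smooth cubic $\gamma$. We have $e\geq3$, because $\gamma$ has genus one and is birational to a plane curve of degree $e$. Each of the three focal loci contributes at least two to this divisor. This is clear if it contains base curves of total degree at least two. Otherwise a general ray meets a single base line in length two, so the base scheme is generically non-reduced along that line.

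Thus $e=3$, and every base curve lies in one of the three focal loci. Two general cubics of the system intersect in the preimage $T$ of a general line and in a residual curve supported on the base curves. The curve $T$ is integral of degree three, so it is arithmetically Cohen--Macaulay. This property is preserved by linkage \cite{PS}, and it implies that the residual curve is connected. This contradicts the disjointness of the focal loci.
\end{proof}

By Proposition \ref{prop:general}, the hypotheses of Theorem \ref{thm:photo} hold for any three non-central photographic cameras in general position. So three views suffice for two-slit cameras, twisted cubic cameras, and the other non-central types in Kummer's classification \cite[\S4]{PST}, in any combination.

\end{document}
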